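\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}
\newcommand{\bA}{\mathbf A}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
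\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Sharp Balian-Low Theorem for Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well the generator of a Gabor Riesz sequence can be localized if the space it spans is invariant under a time-frequency shift outside the lattice. On the real line we find the critical Sobolev exponent for every lattice: it is $1$ if the density is rational and $\frac12$ if it is irrational. In particular, the subspace Balian-Low theorem of Caragea, Lee, Pfander, and Philipp holds without any assumption on the density. In dimension $d$, the optimal exponent valid for all lattices is $d$, and $d/2$ suffices for almost every lattice. The obstructions all follow from one tail estimate, which depends on the arithmetic of the lattice.
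\end{abstract}

\maketitle

\section{Introduction}

According to the Balian-Low theorem \cite{balian,low}, a Gabor orthonormal basis of $L^2(\R)$ cannot have a generator with finite variance in both time and frequency. For a Gabor system that spans a proper subspace there is no such restriction, as the Gaussian shows. The restriction returns when the subspace has more symmetry than the lattice prescribes.

Write $\pi(a,b)f(x)=e^{2\pi ib\cdot x}f(x-a)$. For $g\in L^2(\R^d)$ and a lattice $\La\subset\R^{2d}$, let $(g,\La)=\{\pi(\la)g:\la\in\La\}$, and let $\calG(g,\La)$ be its closed linear span. We are concerned with the set
$$
\calE(\La):=\big\{g : (g,\La)\text{ is a Riesz sequence and }\pi(z)g\in\calG(g,\La)\text{ for some }z\notin\La\big\}.
$$
It contains every generator of a Riesz basis of $L^2(\R^d)$ on $\La$. Our starting point is the following result of Caragea, Lee, Pfander, and Philipp.

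\begin{thm}[\cite{clpp}]\label{t:clpp}
Let $\La\subset\R^2$ have rational density, let $g\in\calE(\La)$, and let $p,q\in(1,\infty)$ satisfy $\frac1p+\frac1q=1$. Then
\begin{equation}\label{e:pq}
\Big(\int|x|^q|g(x)|^2\,dx\Big)\cdot\Big(\int|\omega|^p|\wh g(\omega)|^2\,d\omega\Big)=\infty.
\end{equation}
\end{thm}

We show that the rationality assumption can be dropped, and that irrational densities in fact obey a much stronger uncertainty principle. For separable lattices the answer takes a particularly simple form.

\begin{thm}\label{t:simple}
Let $\La=a\Z\times b\Z$ with $a,b>0$ and $ab\ge1$, and let $p,q\in(0,\infty)$. Then \eqref{e:pq} holds for all $g\in\calE(\La)$ if and only if
$$
ab\in\Q\ \text{ and }\ \tfrac1p+\tfrac1q\le1,\qquad\text{or}\qquad ab\notin\Q\ \text{ and }\ p,q\ge1 .
$$
\end{thm}

Let us review what was known. We write $\HH^s$ for the space of all $g$ with $g,\wh g\in H^s(\R^d)$, and $\calS_0$ for the Feichtinger algebra. Theorem \ref{t:clpp} extends Gautam's theorem \cite{g} for Riesz bases on $\Z^2$. Its counterpart $\calE(\La)\cap\calS_0=\varnothing$ is due to Cabrelli, Molter, and Pfander, for rational density in dimension one \cite{cmp} and for symplectic lattices of rational density in higher dimensions \cite{cmp2}. These proofs use the Zak transform. By means of the irrational rotation algebra, Caragea, Lee, Philipp, and Voigtlaender \cite{clpv2} extended the $\calS_0$ result to all lattices in $\R^2$. They left open whether $\calE(\La)\cap\HH^1=\varnothing$ for irrational density, and proved in this case that the shifts preserving $\calG(g,\La)$ form either a lattice or the whole plane. Our first main result settles this question and gives the optimal exponents.

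\begin{thm}\label{t:line}
Let $\La\subset\R^2$ be any lattice and let $p,q\in(0,\infty)$.
\begin{enumerate}
\item[{\rm (a)}] If $\frac1p+\frac1q\le1$, then every $g\in\calE(\La)$ satisfies \eqref{e:pq}.
\item[{\rm (b)}] If the density of $\La$ is irrational and $p,q\ge1$, then every $g\in\calE(\La)$ satisfies \eqref{e:pq}.
\item[{\rm (c)}] If the density of $\La$ is rational and at most $1$, and $\frac1p+\frac1q>1$, then \eqref{e:pq} fails for some $g\in\calE(\La)$.
\item[{\rm (d)}] If the density of $\La$ is at most $1$ and $p,q<1$, then \eqref{e:pq} fails for some $g\in\calE(\La)$.
\end{enumerate}
In {\rm (c)} and {\rm (d)} the system $(g,\La)$ can be chosen orthonormal.
\end{thm}

Lattices of density greater than $1$ carry no Gabor Riesz sequences. For every other lattice in $\R^2$ we conclude that $\calE(\La)$ meets $\HH^s$ exactly when $s<1$ if the density is rational, and exactly when $s<\frac12$ if it is irrational. No Diophantine condition is involved.

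Parts (a) and (b) come from a quantitative estimate that holds in every dimension. For $R,L>0$ put
$$
\tau_g(R,L):=\int_{|x|>R}|g(x)|^2\,dx+\int_{|\omega|>L}|\wh g(\omega)|^2\,d\omega
$$
and $K=K_{R,L}:=\{(a,b)\in\R^d\times\R^d:|a|\le R,\ |b|\le L\}$. The number
$$
\nu_\La(R,L):=\#\big\{(\la,\mu)\in\La\times\La^\circ:\ \la\in K,\ \la-\mu\in(RL)^{-1}K\big\}\ \ge1
$$
counts near coincidences between $\La$ and its adjoint lattice $\La^\circ$ (see Section \ref{s:prelims}).

\begin{thm}\label{t:tail}
Let $\La\subset\R^{2d}$ be any lattice and let $g\in\calE(\La)$. Then there are $c,c'>0$ such that
$$
\tau_g(R,L)\ \ge\ \frac{c}{\sqrt{(RL)^d\,\nu_\La(R,L)}}\ \ge\ \frac{c'}{(RL)^d}\qquad\text{for all }R,L\ge1 .
$$
\end{thm}

For Riesz bases of $L^2(\R)$ on $\Z^2$ this is the quantitative Balian-Low theorem of Nitzan and Olsen \cite{no}. Keeping $R$ fixed shows that the endpoint theorem of \cite{bcps} also extends to subspaces: a compactly supported $g\in\calE(\La)$, $\La\subset\R^2$, is not in $H^{1/2}(\R)$.

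The next theorem treats all dimensions and combines the classical and the amalgam conditions. ``Almost every lattice'' means $A\Z^{2d}$ for Lebesgue almost every matrix $A$.

\begin{thm}\label{t:higher}
Let $d\ge1$.
\begin{enumerate}
\item[{\rm (a)}] For every lattice $\La\subset\R^{2d}$, the set $\calE(\La)$ is disjoint from $\HH^d+\calS_0$.
\item[{\rm (b)}] For almost every lattice $\La\subset\R^{2d}$, it is disjoint from $\HH^{d/2}+\calS_0$. If $d=1$, this holds for every lattice of irrational density.
\item[{\rm (c)}] For each integer $k$ with $d\le k\le 2d$ there is a lattice $\La\subset\R^{2d}$ such that $\calE(\La)$ is disjoint from $\HH^{k/2}+\calS_0$ but meets $\bigcap_{s<k/2}\HH^s$.
\end{enumerate}
\end{thm}

The case $k=2d$ shows that the exponent in (a) is optimal. Thus a finite uncertainty product does \emph{not} exclude additional invariance when $d\ge2$, although it does exclude Gabor Riesz bases of $L^2(\R^d)$ on every lattice (see \cite[Theorem 1.1]{cp}). Arithmetic and topological obstructions for Gabor \emph{frames} in higher dimensions were recently found in \cite{dlt,cp}; they concern a different question.

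We also extend the distance estimate of \cite{clpv1}, which was proved there for $d=1$, $g\in\HH^1$, and rational density.

\begin{cor}\label{c:dist}
Let $(g,\La)$ be a Riesz sequence in $L^2(\R^d)$ with $g\notin\calE(\La)$. Then there is $c>0$ with
$$
\dist\big(\pi(z)g,\calG(g,\La)\big)\ge c\,\dist(z,\La),\qquad z\in\R^{2d}.
$$
If $d=1$, the two distances are comparable for every Riesz sequence $(g,\La)$ with $g\in\HH^1$.
\end{cor}

Two ideas in our proof come from earlier work. As in \cite{clpv2}, additional invariance is turned into a statement about projections in a noncommutative torus. As in \cite{no}, we smooth at a single scale $(R,L)$. What links them is an inequality of Nikolskii type whose constant improves when the torus is far from commutative (Proposition \ref{p:nik}). This improvement accounts for the exponent $\frac12$.

Section \ref{s:prelims} fixes notation and estimates $\nu_\La$. Section \ref{s:tori} contains the results on noncommutative tori, and Section \ref{s:proof} derives the obstructions from them. In Section \ref{s:examples} we construct the examples and state the cases that remain open.

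\section{Preliminaries}\label{s:prelims}

We write $A\lesssim B$ if $A\le CB$ with a constant that does not depend on the scale parameters, and $\wh f(\omega)=\int f(x)e^{-2\pi ix\cdot\omega}dx$. For $z=(a,b)$ and $w=(a',b')$ let
$$
\sigma(z,w):=b\cdot a'-a\cdot b',\qquad\rho(z):=e^{-\pi ia\cdot b}\pi(z).
$$
Then $\rho(z)\rho(w)=e^{\pi i\sigma(z,w)}\rho(z+w)$. Since phases do not affect any of our statements, we work with $\rho$ in place of $\pi$. The adjoint lattice is $\La^\circ=\{\mu:\sigma(\la,\mu)\in\Z\text{ for all }\la\in\La\}$.

The Gaussian $\varphi(x)=2^{d/4}e^{-\pi|x|^2}$ satisfies $|\ip{\varphi}{\rho(z)\varphi}|=e^{-\pi|z|^2/2}$, and
\begin{equation}\label{e:inversion}
f=\int\ip{f}{\rho(z)\varphi}\,\rho(z)\varphi\,dz,\qquad\|f\|^2=\int|\ip{f}{\rho(z)\varphi}|^2\,dz
\end{equation}
for $f\in L^2(\R^d)$; see \cite{gr}. By definition, $f\in\calS_0$ if $\ip{f}{\rho(\cdot)\varphi}$ is integrable.

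The synthesis operator $T_f^\La:\ell^2(\La)\to L^2(\R^d)$ is given by $\delta_\la\mapsto\rho(\la)f$; we set $\|T^\La_f\|=\infty$ if it is unbounded. Its norm does not change when $f$ is replaced by $\rho(z)f$. Hence, for a finite complex measure $m$,
\begin{equation}\label{e:average}
f'=\int\rho(z)f\,dm(z)\quad\Longrightarrow\quad\|T^\La_{f'}\|\le\|m\|\,\|T_f^\La\|.
\end{equation}
Moments and tails are related by
\begin{equation}\label{e:cake}
\int|x|^q|g(x)|^2\,dx+\int|\omega|^p|\wh g(\omega)|^2\,d\omega=\int_0^\infty\tau_g(t^{1/q},t^{1/p})\,dt .
\end{equation}
Moreover, $g\in\HH^s$ implies $\tau_g(R,R)=o(R^{-2s})$ as $R\to\infty$.

\begin{lem}\label{l:super}
If $g\in\calE(\La)$, there is a lattice $\Gamma\supset\La$ such that $\Gamma/\La$ is cyclic of order $N\ge2$ and $\rho(\gamma)\calG(g,\La)=\calG(g,\La)$ for all $\gamma\in\Gamma$.
\end{lem}
\begin{proof}
Put $\calG=\calG(g,\La)$. Time-frequency shifts commute up to phases, so $\rho(z)g\in\calG$ is equivalent to $\rho(z)\calG\subset\calG$. The set of such $z$ therefore defines a closed subsemigroup of the torus $\R^{2d}/\La$, and by compactness this is a subgroup. A nontrivial closed subgroup of a torus contains a nonzero element of finite order.
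\end{proof}

We need two elementary counting facts. First, if $\calL\subset\R^n$ is a discrete subgroup and $\mathcal C$ is a symmetric convex body, then
\begin{equation}\label{e:cover}
\#(\calL\cap t\,\mathcal C)\le(1+4t)^n\,\#(\calL\cap\mathcal C),\qquad t>0 .
\end{equation}
Indeed, $t\,\mathcal C$ is covered by at most $(1+4t)^n$ translates of $\frac12\mathcal C$, and two points of the same translate differ by an element of $\mathcal C$.

Second, an irrational number $\theta$ has arbitrarily large continued fraction denominators $R$, for which $|\theta-r/R|\le R^{-2}$ with $r$ coprime to $R$. For these $R$ and any $C>0$,
\begin{equation}\label{e:dioph}
\#\{m\in\Z:|m|\le CR,\ \dist(\theta m,\Z)\le C/R\}\le(4C+1)(2C+1).
\end{equation}
Indeed, such an $m$ satisfies $\dist(rm,R\Z)\le2C$, which leaves at most $4C+1$ residue classes modulo $R$.

\begin{lem}\label{l:nu}
For every lattice, $\nu_\La(R,L)\lesssim(RL)^d$ for $R,L\ge1$. Furthermore,
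$$
\liminf_{R\to\infty}\nu_\La(R,R)<\infty
$$
if $d=1$ and $\La$ has irrational density, and for almost every $\La$ if $d\ge2$.
\end{lem}
\begin{proof}
The set $K$ contains $O((RL)^d)$ points $\la\in\La$, and each has $O(1)$ partners $\mu$. This proves the first claim.

Let $n=2d$, let $\la_1,\dots,\la_n$ be a basis of $\La$, and put $\Theta=(\sigma(\la_i,\la_j))_{i,j}$. Writing $\la=\sum m_j\la_j$ and $l_i=\sigma(\la_i,\mu)$, we obtain
$$
\nu_\La(R,R)\le\#\{(m,l)\in\Z^n\times\Z^n:|m|\le CR,\ |\Theta m-l|\le C/R\}
$$
with $C$ independent of $R$. If $d=1$, the off-diagonal entries of $\Theta$ are $\pm\vol(\R^2/\La)$, and \eqref{e:dioph} applies to both coordinates of $m$.

Now let $d\ge2$. By \eqref{e:cover} it suffices to consider
$$
\nu'_\Theta(R):=\#\{(m,l)\in\Z^n\times\Z^n:|m|\le R,\ |\Theta m-l|\le 1/(2R)\}.
$$
We average this over the torus of antisymmetric matrices $\Theta$ modulo integer ones. The vector $m=0$ contributes $1$. Let $m=jm'$ with $m'$ primitive and $j\ge1$. Since $m\cdot\Theta m=0$, every admissible $l$ has $|l\cdot m|\le\frac12$ and thus lies in $m^\perp\cap\Z^n$, a lattice of covolume $|m'|$ in $m^\perp$. The map $\Theta\mapsto\Theta m$ induces a homomorphism of our torus onto $m^\perp/(m^\perp\cap\Z^n)$, so it preserves Haar measure. The mean number of admissible $l$ is therefore $c_nR^{1-n}/|m'|$. As $j\le R/|m'|$ and $n\ge3$, the mean of $\nu'_\Theta(R)$ is at most
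$$
1+c_nR^{2-n}\sum_{0<|m'|\le R}|m'|^{-2}\lesssim1 .
$$
By Fatou's lemma, $\liminf\nu_\Theta'(R)<\infty$ for almost every $\Theta$. The map from bases to the matrices $\Theta$ is a submersion, so the exceptional bases form a null set.
\end{proof}

\section{Trigonometric Polynomials on Noncommutative Tori}\label{s:tori}

Throughout this section, $\La\subset\Gamma\subset\R^{2d}$ are lattices with $\Gamma/\La$ cyclic of order $N\ge2$. We let $R,L\ge1$ and abbreviate
$$
\calN:=\sqrt{(RL)^d\,\nu_\La(R,L)}.
$$
On $\ell^2(\Gamma)$ define unitary operators by
$$
U_\gamma\delta_\mu=e^{\pi i\sigma(\gamma,\mu)}\delta_{\gamma+\mu},\qquad V_\gamma\delta_\mu=e^{\pi i\sigma(\mu,\gamma)}\delta_{\gamma+\mu}.
$$
Then $V_\gamma^*=V_{-\gamma}$ and $V_\gamma V_{\gamma'}=e^{-\pi i\sigma(\gamma,\gamma')}V_{\gamma+\gamma'}$. Let $\calM$ be the von Neumann algebra of all bounded operators that commute with every $U_\gamma$. It contains the $C^*$-algebra $\calA$ generated by the $V_\gamma$, which is a noncommutative torus.

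An element $x\in\calM$ is determined by its Fourier coefficients $\wh x:=x\delta_0$, because $x\delta_\mu=U_\mu\wh x$. If $\wh x$ has finite support, then $x=\sum\wh x(\gamma)V_\gamma\in\calA$, and supports add when such elements are multiplied. Put $\|x\|_2:=\|\wh x\|_{\ell^2}$. Since $\wh{x^*}(\gamma)=\overline{\wh x(-\gamma)}$, we have $\|x^*\|_2=\|x\|_2$, and hence
\begin{equation}\label{e:module}
\|xy\|_2\le\|x\|\,\|y\|_2,\qquad\|yx\|_2\le\|x\|\,\|y\|_2 .
\end{equation}

For $z\in\R^{2d}$ let $\alpha_z$ be conjugation by the unitary operator $\delta_\gamma\mapsto e^{2\pi iz\cdot\gamma}\delta_\gamma$. This automorphism of $\calM$ multiplies $\wh x(\gamma)$ by $e^{2\pi iz\cdot\gamma}$, and $z\mapsto\alpha_z(x)$ is norm continuous for $x\in\calA$. Choose $\zeta$ so that the character $\gamma\mapsto e^{2\pi i\zeta\cdot\gamma}$ of $\Gamma$ has kernel $\La$, and set
$$
\alpha:=\alpha_\zeta,\qquad\EE x:=\frac1N\sum_{j=0}^{N-1}\alpha^j(x).
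$$
Thus $\EE x$ is the block diagonal part of $x$ with respect to the cosets of $\La$ in $\Gamma$.

Fix an even function $\psi\in C_c^\infty(\R^d)$ with $0\le\psi\le1$ that equals $1$ on the unit ball and is supported in the open ball of radius $2$. Let $c_\psi:=\|\wh\psi\|_{L^1}$. For $t>0$ let $\Phi_t$ multiply $\wh x(a,b)$ by $\psi(\frac a{tR})\psi(\frac b{tL})$. This map is an integral of the $\alpha_z$ against a real kernel of $L^1$-norm $c_\psi^2$. Hence it preserves self-adjointness, and
$$
\|\Phi_tx\|\le c_\psi^2\|x\|,\qquad\|\Phi_tx\|_2\le\|x\|_2 .
$$
The coefficients of $\Phi_tx$ agree with those of $x$ on $tK$ and vanish outside $2tK$.

If $\wh x$ is supported in $K$, the Cauchy-Schwarz inequality gives $\|x\|^2\lesssim(RL)^d\|x\|_2^2$. This is the usual Nikolskii inequality; see \cite{rst} for its versions on noncommutative tori. The next proposition can lower the constant to its square root. The use of $V_\gamma\otimes V_\gamma^*$ in the proof is modeled on the familiar expansion of the swap operator in Pauli matrices.

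\begin{prop}\label{p:nik}
For each $t>0$ there is a constant $C_t$, independent of $R$ and $L$, such that
$$
\|x\|^2\le C_t\,\calN\,\|x\|_2^2
$$
for all $x\in\calM$ with $\wh x$ supported in $tK$.
\end{prop}
\begin{proof}
Write $|(a,b)|_*^2:=|a|^2/R^2+|b|^2/L^2$ and $w(z):=e^{-\pi|z|_*^2}$, so that $w\ge e^{-2\pi t^2}$ on $tK$. On $\ell^2(\Gamma)\otimes\ell^2(\Gamma)$ consider the self-adjoint operator
$$
Y:=\sum_{\gamma\in\Gamma}w(\gamma)W_\gamma,\qquad W_\gamma:=V_\gamma\otimes V_{-\gamma}.
$$
For unit vectors $\xi,\eta$ we have $|\ip{V_\gamma\xi}{\eta}|^2=\ip{W_\gamma(\xi\otimes\eta)}{\eta\otimes\xi}$. Therefore
$$
|\ip{x\xi}{\eta}|^2\le\|x\|_2^2\sum_{\gamma\in\Gamma\cap tK}|\ip{V_\gamma\xi}{\eta}|^2\le e^{2\pi t^2}\|x\|_2^2\,\|Y\|.
$$
It remains to show $\|Y^2\|\lesssim\calN^2$. From $W_\gamma W_{\kappa-\gamma}=e^{-2\pi i\sigma(\gamma,\kappa)}W_\kappa$ and the parallelogram law we get
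$$
Y^2=\sum_{\kappa\in\Gamma}W_\kappa\,e^{-\frac\pi2|\kappa|_*^2}\sum_{\gamma\in\Gamma}e^{-2\pi|\gamma-\kappa/2|_*^2}\,e^{-2\pi i\sigma(\gamma,\kappa)}.
$$
By Poisson summation, the inner sum equals
$$
\frac1{\vol(\R^{2d}/\Gamma)}\sum_{\mu\in\Gamma^\circ}\int e^{-2\pi|z-\kappa/2|_*^2}\,e^{-2\pi i\sigma(z,\kappa-\mu)}\,dz ,
$$
and the integral has modulus $(RL/2)^de^{-\frac\pi2|RL(\kappa-\mu)|_*^2}$. With the lattice $\calL_\Gamma:=\{(\kappa,RL(\kappa-\mu)):\kappa\in\Gamma,\ \mu\in\Gamma^\circ\}\subset\R^{4d}$ and $\mathcal C:=K\times K$ it follows that
$$
\|Y^2\|\lesssim(RL)^d\sum_{(u,v)\in\calL_\Gamma}e^{-\frac\pi2(|u|_*^2+|v|_*^2)}\le(RL)^d\sum_{j\ge1}e^{-\frac\pi2(j-1)^2}\,\#(\calL_\Gamma\cap j\,\mathcal C).
$$
Define $\calL_\La$ in the same way, so that $\#(\calL_\La\cap\mathcal C)=\nu_\La(R,L)$. Since $N\Gamma\subset\La$ and $\Gamma^\circ\subset\La^\circ$, we have $N\calL_\Gamma\subset\calL_\La$. Now \eqref{e:cover} gives $\#(\calL_\Gamma\cap j\,\mathcal C)\le(1+4Nj)^{4d}\nu_\La(R,L)$, and the claim follows.
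\end{proof}

\begin{cor}\label{c:transfer}
If $x,x_0\in\calM$ and $\wh x_0$ is supported in $tK$, then
$$
\|x_0\|\le c_\psi^2\|x\|+(C_{2t}\,\calN)^{1/2}\|x-x_0\|_2 .
$$
\end{cor}
\begin{proof}
Write $x_0=\Phi_tx_0=\Phi_tx+\Phi_t(x_0-x)$ and apply Proposition \ref{p:nik} to the last term.
\end{proof}

The topological obstruction is contained in the next lemma. It rests on the known fact that $[1]$ is not divisible in $K_0(\calA)$ (see \cite{e}), whose short derivation we recall.

\begin{lem}\label{l:K}
Let $\eta_N:=1/(3N^3)$. No self-adjoint $x\in\calA$ satisfies both
$$
\|x^2-x\|\le\eta_N\qquad\text{and}\qquad\|N\,\EE x-1\|\le\eta_N .
$$
\end{lem}
\begin{proof}
Choosing a basis of $\Gamma$ exhibits $\calA=\calA_{2d}$ as an iterated crossed product, with $\calA_0=\C$ and $\calA_{k+1}=\calA_k\rtimes\Z$. Each action multiplies the generators by unimodular scalars and is therefore homotopic to the trivial one. So the Pimsner-Voiculescu sequence \cite{pv} breaks up into the exact sequences
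$$
0\to K_i(\calA_k)\to K_i(\calA_{k+1})\to K_{1-i}(\calA_k)\to0,\qquad i=0,1,
$$
in which the first map is induced by inclusion. By induction, all these groups are free abelian and the sequences split. Hence $K_0(\C)=\Z[1]$ is a direct summand of $K_0(\calA)$, and $[1]$ is not divisible by $N$.

Suppose that $x$ exists. Its spectrum lies within $2\eta_N$ of $\{0,1\}$, so there is a projection $e\in\calA$ with $\|e-x\|\le2\eta_N$. The projections $e_j:=\alpha^j(e)$, $0\le j<N$, are homotopic to $e$ and satisfy
$$
\Big\|\sum_je_j-1\Big\|\le(2N+1)\eta_N\le N^{-2}.
$$
Compressing by $e_i$ gives $\|\sum_{j\ne i}e_ie_je_i\|\le N^{-2}$, whence $\|e_ie_j\|\le1/N$ for $i\ne j$. Let $w$ be the row $(e_0,\dots,e_{N-1})$ and let $\mathbf e:=\diag(e_0,\dots,e_{N-1})$. Then
$$
w\mathbf e=w,\qquad\|ww^*-1\|<1,\qquad\|w^*w-\mathbf e\|\le\tfrac{N-1}N<1 .
$$
Thus $v:=(ww^*)^{-1/2}w$ satisfies $vv^*=1$, and $v^*v$ is the support projection of $w^*w$, which is $\mathbf e$. It follows that $[1]=\sum_j[e_j]=N[e]$, a contradiction.
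\end{proof}

We now connect this with Gabor systems. Write $T_h:=T_h^\Gamma$, and note that $\|T_h\|\le\sqrt N\|T_h^\La\|$. If $T_h$ is bounded, then $T_hU_\gamma=\rho(\gamma)T_h$. Hence the Gram operator $G_h:=T_h^*T_h$ belongs to $\calM$, and $\wh G_h(\gamma)=\ip h{\rho(\gamma)h}$.

\begin{lem}\label{l:gram}
If $T_h$ is bounded, then $\|G_h-\Phi_4G_h\|_2^2\le(1+c_\psi)^2\|T_h\|^2\,\tau_h(R,L)$.
\end{lem}
\begin{proof}
Put $h_0:=\psi(\cdot/R)h$ and $h_1:=h-h_0$. By \eqref{e:average}, $\|T_{h_0}\|\le c_\psi\|T_h\|$. If $\gamma=(a,b)$ with $|a|>4R$, then $\ip{h_0}{\rho(\gamma)h_0}=0$, so
$$
\wh G_h(\gamma)=\ip{h_1}{\rho(\gamma)h}+\ip{\rho(-\gamma)h_0}{h_1}.
$$
Summing over these $\gamma$ gives
$$
\sum_{|a|>4R}|\wh G_h(a,b)|^2\le(\|T_h\|+\|T_{h_0}\|)^2\|h_1\|^2\le(1+c_\psi)^2\|T_h\|^2\int_{|x|>R}|h|^2 .
$$
The same argument with a cutoff of $\wh h$ bounds the sum over $|b|>4L$.
\end{proof}

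\section{Proof of the Obstructions}\label{s:proof}

The following proposition is Theorem \ref{t:tail} in a form that is stable under small perturbations of the generator. The stability will allow us to add functions from $\calS_0$.

\begin{prop}\label{p:core}
Let $g\in\calE(\La)$. There are $c,\delta>0$ such that every $h\in L^2(\R^d)$ with $\|T^\La_{g-h}\|\le\delta$ satisfies $\tau_h(R,L)\ge c/\calN$ for all $R,L\ge1$.
\end{prop}
\begin{proof}
We first construct a projection $x\in\calM$ with $N\EE x=1$. If the tail of $h$ were small, we could replace $x$ by a trigonometric polynomial with almost the same properties, contrary to Lemma \ref{l:K}.

\smallskip
\emph{Step 1: the projection.} Let $0<A\le B$ be the Riesz bounds of $(g,\La)$, let $\calG=\calG(g,\La)$, and take $\Gamma$ from Lemma \ref{l:super}. Let $T_0,\dots,T_{N-1}$ be the restrictions of $T_g$ to the $\ell^2$-spaces of the cosets of $\La$. Since $\calG$ is invariant under $\rho(\Gamma)$, each $T_j$ is an isomorphism onto $\calG$ with $A\le T_j^*T_j\le B$. Hence
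$$
H:=\EE G_g=\bigoplus_jT_j^*T_j
$$
has spectrum in $[A,B]$. The operator $W:=T_gH^{-1/2}$ maps each of the $N$ coset spaces unitarily onto $\calG$, so $\frac1NWW^*$ is the orthogonal projection onto $\calG$. Consequently,
$$
x:=\tfrac1NW^*W=\tfrac1NH^{-1/2}G_gH^{-1/2}
$$
is a projection. As $\alpha(H)=H$, we also have $N\EE x=1$.

\smallskip
\emph{Step 2: polynomial relations.} For a real polynomial $f$ and self-adjoint $y\in\calM$ put
$$
F(y):=\tfrac1Nf(\EE y)\,y\,f(\EE y),\qquad\Delta_1(y):=F(y)^2-F(y),\qquad\Delta_2(y):=N\EE F(y)-1 .
$$
Let $\veps:=\eta_N/(2c_\psi^2)$. By Step 1 we can fix $f$, uniformly close to $s^{-1/2}$ on $[A,B]$, such that $\|\Delta_i(G_g)\|\le\veps/2$ for $i=1,2$.

Both $\Delta_i(y)$ are noncommutative polynomials in $y,\alpha(y),\dots,\alpha^{N-1}(y)$ of degree at most $n:=4\deg f+2$. By telescoping and \eqref{e:module}, on sets bounded in operator norm they are Lipschitz with respect to $\|\cdot\|$ and also with respect to $\|\cdot\|_2$. In particular, there is $\delta\in(0,1]$ such that $\|T_{g-h}^\La\|\le\delta$ implies
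$$
\|\Delta_i(G_h)\|\le\veps,\qquad i=1,2 .
$$
Neither $f$ nor $\delta$ depends on $R$ or $L$.

\smallskip
\emph{Step 3: smoothing.} For such an $h$ let $y:=G_h$ and $y_0:=\Phi_4y$. These operators are self-adjoint, with norms at most $c_\psi^2N(\sqrt B+1)^2$. The Lipschitz property and Lemma \ref{l:gram} give
$$
\|\Delta_i(y)-\Delta_i(y_0)\|_2\lesssim\|y-y_0\|_2\lesssim\tau_h(R,L)^{1/2}.
$$
The coefficients of $y_0$ are supported in $8K$, so those of $\Delta_i(y_0)$ are supported in $8nK$. Corollary \ref{c:transfer} yields
$$
\|\Delta_i(y_0)\|\le\tfrac12\eta_N+C\big(\calN\,\tau_h(R,L)\big)^{1/2},\qquad i=1,2,
$$
with $C$ independent of $h$, $R$, and $L$. But $F(y_0)$ is a self-adjoint element of $\calA$. By Lemma \ref{l:K}, one of the two norms on the left exceeds $\eta_N$. Hence $\calN\,\tau_h(R,L)\ge(\eta_N/2C)^2$.
\end{proof}

\begin{cor}\label{c:exponent}
If $s>0$ and $\liminf_{R\to\infty}R^{2d-4s}\nu_\La(R,R)<\infty$, then $\calE(\La)$ is disjoint from $\HH^s+\calS_0$.
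\end{cor}
\begin{proof}
Suppose that $g=g_1+g_2\in\calE(\La)$ with $g_1\in\HH^s$ and $g_2\in\calS_0$. Restricting the first integral in \eqref{e:inversion}, with $f=g_2$, to a large ball gives a Schwartz function $g_3$. By \eqref{e:average} we can achieve $\|T^\La_{g_2-g_3}\|\le\delta$. Proposition \ref{p:core} then applies to $h:=g_1+g_3\in\HH^s$ and gives $\tau_h(R,R)\gtrsim R^{-2s}$ along a sequence $R\to\infty$. This contradicts $\tau_h(R,R)=o(R^{-2s})$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:tail}} and of parts {\rm (a)}, {\rm (b)} of Theorems {\rm\ref{t:line}} and {\rm\ref{t:higher}}]
Theorem \ref{t:tail} follows from Proposition \ref{p:core} with $h=g$ and from Lemma \ref{l:nu}. The same lemma and Corollary \ref{c:exponent}, with $s=d$ and $s=d/2$, give Theorem \ref{t:higher}(a) and (b).

Let $d=1$. If $\frac1p+\frac1q\le1$, Theorem \ref{t:tail} gives $\tau_g(t^{1/q},t^{1/p})\gtrsim1/t$ for $t\ge1$, so \eqref{e:cake} is infinite. This proves Theorem \ref{t:line}(a). If \eqref{e:pq} fails with $p,q\ge1$, then $g\in\HH^{1/2}$. Hence Theorem \ref{t:line}(b) follows from Theorem \ref{t:higher}(b).
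\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{c:dist}}]
Let $\Pi$ be the orthogonal projection onto $\calG=\calG(g,\La)$, which commutes with $\rho(\La)$. The function $\phi_g(z):=\|(I-\Pi)\rho(z)g\|$ is continuous and $\La$-periodic, and it vanishes only on $\La$. Let $\Omega$ be a fundamental domain of $\La$ and put $\varphi_w:=(I-\Pi)\rho(w)\varphi$. By \eqref{e:inversion},
$$
\phi_g(z)^2=\int_\Omega\sum_{\la\in\La}|\ip{\rho(\la)g}{\rho(-z)\varphi_w}|^2\,dw\ \asymp\ \int_\Omega\|\Pi\rho(-z)\varphi_w\|^2\,dw .
$$
The right side depends only on $\calG$. Replacing $g$ by $T(T^*T)^{-1/2}\delta_0$, where $T=T_g^\La$, we may thus assume that $(g,\La)$ is orthonormal.

Then $1-\phi_g^2$ is the $\La$-periodization of $|\ip g{\rho(\cdot)g}|^2$. The latter function is integrable and positive definite, being a matrix coefficient of the unitary representation $\rho\otimes\overline\rho$. So the continuous function $1-\phi_g^2$ has nonnegative Fourier coefficients $a_k$, which must sum to $1$. Therefore
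$$
\phi_g(z)^2=\tfrac12\sum_ka_k|1-e^{2\pi ik\cdot z}|^2,
$$
and $\phi_g$ is subadditive. Choose $r>0$ with $4r<|\la|$ for all $\la\in\La\setminus\{0\}$, and let $c_0>0$ be the minimum of $\phi_g$ on $\{\dist(\cdot,\La)\ge r\}$. For $0<|z|<r$ pick an integer $n$ with $r\le n|z|<2r$. Then $c_0\le\phi_g(nz)\le n\phi_g(z)\le2r\phi_g(z)/|z|$, which proves the lower bound.

If $d=1$ and $g\in\HH^1$, then $g\notin\calE(\La)$ by Theorem \ref{t:line}(a), and the upper bound follows from periodicity and $\|\pi(z)g-g\|\lesssim|z|$.
\end{proof}

\section{Proof of Sharpness}\label{s:examples}

We begin with $d=1$. Let $X$ be multiplication by $x$ and let $D=\frac1{2\pi i}\frac d{dx}$. For any splitting $g=g'+g''$ and any integer $m\ge1$,
\begin{equation}\label{e:split}
\tau_g(R,L)\le4\|g'\|^2+2R^{-2m}\|X^mg''\|^2+2L^{-2m}\|D^mg''\|^2 .
\end{equation}
Two lattices in $\R^2$ of equal density differ by some $S\in\operatorname{SL}(2,\R)$. There is a unitary (metaplectic) operator $\calU$ with $\calU\rho(z)\calU^*=\rho(Sz)$; see \cite[Section 9.4]{gr}. It maps $\calE(\La_0)$ onto $\calE(S\La_0)$ for every lattice $\La_0$. On Schwartz functions, $\calU^*X\calU$ and $\calU^*D\calU$ are linearly independent real combinations of $X$ and $D$.

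\begin{proof}[Proof of Theorem {\rm\ref{t:line}(d)}]
We use the window from \cite[Section 3]{clpv2}. Write $\La=S\La_0$ with $\La_0=v\Z\times\Z$, $v\ge1$, and let $g_0=\mathbf 1_{[0,1]}$. The system $(g_0,\La_0)$ is orthonormal, and its closed span contains all modulations of $g_0$. Hence $g:=\calU g_0\in\calE(\La)$. Mollifying $g_0$ at scale $1/R$ gives $g_0=g'+g''$ with $\|g'\|^2\lesssim1/R$ and $\|Xg''\|^2+\|Dg''\|^2\lesssim R$. By \eqref{e:split}, applied to $\calU g'+\calU g''$, we get $\tau_g(R,R)\lesssim1/R$. Now use \eqref{e:cake}.
\end{proof}

For rational density we construct a Zak transform with isolated singularities. For bases of $L^2(\R)$ this idea goes back to \cite{bcgp}; see also \cite{mppt} for Bloch frames. We use the matrix function from \cite[Section 2]{clpp} and the following standard fact \cite[Sections 6.7 and 29]{st}. A smooth fiber bundle over a two-dimensional torus with connected fiber has a smooth section over the complement of a point. If the fiber is also simply connected, it has a global smooth section.

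\begin{proof}[Proof of Theorem {\rm\ref{t:line}(c)}]
Write $\La=S\La_0$, where $\La_0=\frac1Q\Z\times P\Z$ and $P\ge Q$ are coprime. Put $N=P+1$ and $\beta=\frac1p+\frac1q>1$. Let $Zf(x,\omega)=\sum_kf(x+k)e^{-2\pi ik\omega}$ be the Zak transform. The map $\bZ f(x,\omega):=(Zf(x-\frac kP,\omega))_{k=0}^{P-1}$ is unitary from $L^2(\R)$ onto $L^2(\Omega,\C^P)$, where $\Omega=(0,\frac1P)\times(0,1)$. Define a unitary matrix $C_n(\omega)$ by
$$
C_n(\omega)(v_0,\dots,v_{n-1})^T=(v_1,\dots,v_{n-1},e^{-2\pi i\omega}v_0)^T,
$$
so that $C_n(\omega)^n=e^{-2\pi i\omega}I$.

\smallskip
\emph{Step 1: the subspace.} There is a smooth family of $Q$-dimensional subspaces $E(x,\omega)\subset\C^P$ with
\begin{equation}\label{e:E}
E(x,\omega+1)=E(x-\tfrac1{NQ},\omega)=E(x,\omega),\qquad E(x-\tfrac1P,\omega)=C_P(\omega)E(x,\omega).
\end{equation}
Indeed, $P$ and $NQ$ are coprime and $C_P(\omega)^P$ is scalar, so these rules are compatible. They describe the sections of a bundle over $\R^2/(\frac1{NPQ}\Z\times\Z)$ whose fiber is a complex Grassmannian, and this fiber is connected and simply connected.

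\smallskip
\emph{Step 2: the generator.} We look for $P\times Q$ matrices $\bA(x,\omega)$ with range $E(x,\omega)$ and $\bA^*\bA=P\cdot I$ that are $1$-periodic in $\omega$ and satisfy
\begin{equation}\label{e:A}
\bA(x-\tfrac1P,\omega)=C_P(\omega)\bA(x,\omega),\qquad\bA(x-\tfrac1Q,\omega)=\bA(x,\omega)C_Q(\omega)^T .
\end{equation}
These rules are compatible with each other and with \eqref{e:E}. They describe the sections of a bundle with fiber $\operatorname{U}(Q)$ over $\R^2/\Delta$, where $\Delta=\frac1{PQ}\Z\times\Z$. So there is such an $\bA$ which is smooth outside $\Delta$.

By \eqref{e:A}, the entry $\bA_{00}$ is quasi-periodic. Hence $\bA_{00}=Zg_0$ for some $g_0\in L^2(\R)$, and $\bA_{k\ell}(x,\omega)=Zg_0(x-\frac kP-\frac\ell Q,\omega)$. For finitely supported $c$ we have
$$
\bZ\sum_{m,n}c_{m,n}\pi(\tfrac mQ,nP)g_0=\bA F,\qquad F_\ell(x,\omega)=\sum_{s,n}c_{sQ+\ell,n}e^{2\pi i(nPx-s\omega)},
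$$
and $c\mapsto\sqrt PF$ extends to a unitary map onto $L^2(\Omega,\C^Q)$. Thus $(g_0,\La_0)$ is an orthonormal basis of $\{f:\bZ f\in E\text{ a.e.}\}$. By \eqref{e:E} this space contains $\pi(\frac1{NQ},0)g_0$. Therefore $g:=\calU g_0\in\calE(\La)$.

\smallskip
\emph{Step 3: the singularity.} The Zak transform turns $X$ and $D$ into $x-\frac1{2\pi i}\partial_\omega$ and $\frac1{2\pi i}\partial_x$. So there are linear coordinates $y=(y_1,y_2)$ on $\R^2$ in which $\calU^*X\calU$ and $\calU^*D\calU$ become $\frac1{2\pi i}\partial_{y_1}$ and $\frac1{2\pi i}\partial_{y_2}$, up to adding linear functions. Put $d_sy=(s^{1/q}y_1,s^{1/p}y_2)$. For $y\ne0$ let $r(y)>0$ be the smooth function defined by $|d_{1/r(y)}y|=1$. The set $\{r<s\}$ has area proportional to $s^\beta$.

For small $\veps$ we can write $\bA=\bA_0u$ on $\{0<r<3\veps\}$, where $\bA_0$ is smooth also at $0$ and $u$ takes values in $\operatorname U(Q)$. Take a smooth nondecreasing function $\vartheta$ with $\vartheta(r)=\veps$ for $r\le\veps$ and $\vartheta(r)=r$ for $r\ge2\veps$. Replace $u(y)$ by $u(d_{\vartheta(r(y))/r(y)}y)$, and modify $\bA$ near the other points of $\Delta$ according to \eqref{e:A} and periodicity. Step 2 remains valid, and $u$ is now invariant under the dilations $d_s$ near $0$. Near each point of $\Delta$, with $r$ centered there, we obtain
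$$
|\partial_{y_1}^jZg_0|\lesssim r^{-j/q},\qquad|\partial_{y_2}^jZg_0|\lesssim r^{-j/p},\qquad j\ge0 .
$$

For large $t$ let $\chi_t$ be the $\Delta$-periodization of $\psi(t\,r(y))$. Define $g'$ by $Zg'=\chi_tZg_0$, and put $g''=g_0-g'$. Then $Zg''$ is smooth and vanishes where $r\le1/t$, and $g''$ is a Schwartz function. For a fixed integer $m>\frac\beta2\max\{p,q\}$, integration gives
$$
\|g'\|^2\lesssim t^{-\beta},\qquad\|X^m\calU g''\|^2\lesssim t^{2m/q-\beta},\qquad\|D^m\calU g''\|^2\lesssim t^{2m/p-\beta}.
$$
By \eqref{e:split}, $\tau_g(t^{1/q},t^{1/p})\lesssim t^{-\beta}$. Since $\beta>1$, the expression \eqref{e:cake} is finite.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{t:simple}}]
In view of Theorem \ref{t:line}, it remains to give counterexamples when $p<1$ or $q<1$. If $p<1$, take $g=\mathbf 1_{[0,1/b]}$. It belongs to $\calE(\La)$ as in the proof of Theorem \ref{t:line}(d), has compact support, and satisfies $|\wh g(\omega)|\lesssim|\omega|^{-1}$. If $q<1$, take $\wh g=\mathbf 1_{[0,1/a]}$.
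\end{proof}

The examples in higher dimensions are built from the sign of a lattice Dirac operator, of the kind used for staggered fermions \cite{su}.

\begin{proof}[Proof of Theorem {\rm\ref{t:higher}(c)}]
Let $\theta$ be irrational. We choose a lattice $\Gamma$ with a basis $\gamma_1,\dots,\gamma_{2d}$ such that, modulo $\Z$ and for $i<j$,
$$
\sigma(\gamma_i,\gamma_j)\equiv\begin{cases}\frac12&\text{if }j\le k,\\ \theta&\text{if }j=k+i,\\ 0&\text{otherwise.}\end{cases}
$$
This is possible: adding a large integer multiple of the standard symplectic matrix makes the prescribed antisymmetric matrix invertible, and every invertible antisymmetric matrix represents $\sigma$ in some basis. Replace $\Gamma$ by $t\Gamma$ and $\theta$ by $t^2\theta$, where $t$ is a large odd integer. Then $G_\varphi$ is diagonally dominant, so $T_\varphi=T_\varphi^\Gamma$ is bounded above and below. Let
$$
\La:=\Big\{\sum_jm_j\gamma_j:\ m\in\Z^{2d},\ m_1+\dots+m_k\text{ even}\Big\}.
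$$

\emph{The obstruction.} Let $(\la,\mu)$ be counted by $\nu_\La(R,R)$, with $\la=\sum m_j\gamma_j$. Since $2\gamma_i\in\La$, each $\sigma(2\gamma_i,\la)$ lies within $O(1/R)$ of an integer. Hence $\dist(2\theta m_j,\Z)\lesssim1/R$ for $j\le2d-k$ and for $j>k$. If $R$ is a continued fraction denominator of $2\theta$, then \eqref{e:dioph} leaves $O(1)$ values for each of these $4d-2k$ coordinates. Thus $\nu_\La(R,R)\lesssim R^{2k-2d}$ for such $R$, and Corollary \ref{c:exponent} applies with $s=k/2$.

\smallskip
\emph{The generator.} The unitary operators $u_j:=V_{\gamma_j}$, $1\le j\le k$, anticommute pairwise, so their squares commute with all of them. The joint spectral measure of $u_1^2,\dots,u_k^2$ at $\delta_0$ is Haar measure on the $k$-torus. As $\delta_0$ is separating for $\calM$, every bounded measurable function $F$ on this torus defines an element $F(u_1^2,\dots,u_k^2)\in\calM$. Put
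$$
F_j(w):=\frac{1+\overline{w_j}}{\big(\sum_{l=1}^k|1+w_l|^2\big)^{1/2}},\qquad\mathsf S:=\sum_{j=1}^ku_jF_j(u_1^2,\dots,u_k^2).
$$
The summands are self-adjoint and anticommute, and their squares add up to $1$. Hence $\mathsf S$ is a self-adjoint unitary operator; it is the sign of $\sum_j(u_j+u_j^*)$. It interchanges $\ell^2(\La)$ and $\ell^2(\Gamma\setminus\La)$.

Let $c:=(1+\mathsf S)\delta_0$ and $g:=T_\varphi c$. Since $\mathsf S\in\calM$, we have $T_g^\Gamma=T_\varphi(1+\mathsf S)$. For $\xi\in\ell^2(\La)$ we have $\|(1+\mathsf S)\xi\|^2=2\|\xi\|^2$, so $(g,\La)$ is a Riesz sequence. For $\gamma\in\Gamma\setminus\La$,
$$
\rho(\gamma)g=T_\varphi(1+\mathsf S)\delta_\gamma=T_\varphi(1+\mathsf S)\mathsf S\delta_\gamma\in\calG(g,\La),
$$
because $\mathsf S\delta_\gamma\in\ell^2(\La)$. Thus $g\in\calE(\La)$.

\smallskip
\emph{The decay.} Each $F_j$ is smooth except at the point $(-1,\dots,-1)$. At distance $r$ from this point, its derivatives of order $l$ are $O(r^{-l})$. A smooth cutoff at $r\approx1/R$ splits $F_j$ into a part with squared $L^2$-norm $O(R^{-k})$ and a part with squared $H^k$-norm $O(R^k)$. Therefore $\sum_{|m|>R}|\wh F_j(m)|^2\lesssim R^{-k}$, and so
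$$
\sum_{|\gamma|>R}|c_\gamma|^2\lesssim R^{-k}.
$$
In $g=\sum c_\gamma\rho(\gamma)\varphi$, the terms with $|\gamma|>R$ thus add up to a function of squared norm $O(R^{-k})$. The remaining terms contribute an exponentially small amount to $\tau_g(2R,2R)$. Hence $\tau_g(R,R)\lesssim R^{-k}$, and \eqref{e:cake} shows that $g\in\HH^s$ for all $s<k/2$.
\end{proof}

\begin{prob}
Our results determine the critical Sobolev exponent of every lattice in $\R^2$, and the full range of $(p,q)$ for lattices that are separable or of rational density. The following questions are not answered here.
\begin{enumerate}
\item Let $\La\subset\R^2$ be nonseparable and of irrational density. For which $(p,q)$ with $\min\{p,q\}<1\le\max\{p,q\}$ does \eqref{e:pq} hold on all of $\calE(\La)$?
\item Let $d\ge2$. Theorem \ref{t:higher}(c) gives lattices with critical exponent $d/2$. Is $d/2$ the critical exponent for almost every lattice of sufficiently small density?
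\end{enumerate}
\end{prob}

\end{document}
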